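\documentclass[12pt]{article}
\usepackage[a4paper,textwidth=16.5cm,textheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dual}{^\vee}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the Arrondo--Tocino characterization\\
of universal bundles of $\G(1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Arrondo and Tocino that
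recognizes, by cohomological vanishings, the sums of twisted symmetric powers of
the rank two universal bundle on a Grassmannian of lines. The proof uses a single
connecting map on the point-line incidence variety. The naturality of this map
replaces the computation of the Serre pairing on which the earlier proofs rest.
\end{abstract}

\section{Introduction}

The model for all cohomological splitting results is the theorem of G.~Horrocks
(see \cite{Hor}): \textit{the sums of line bundles are the only vector bundles $F$
on $\Pe^n$ with $H^j_*(F)=0$ for $0<j<n$.} On a Grassmannian one also has to test
the tensor products of $F$ with some universal bundles. G.~Ottaviani found a
criterion of this kind in \cite{Ott}, and E.~Arrondo and F.~Malaspina reduced its
hypotheses for the Grassmannian of lines $\G(1,n)$ in \cite{AM}. An account of the
subject can be found in \cite{Ott2}.

One may next allow summands built from the universal quotient bundle $\QQ$ of rank
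two. E.~Arrondo and B.~Gra\~na treated the sums of twists of $\OO$ and $\QQ$ on
$\G(1,4)$ in \cite{AG}, and Theorem 3.2 of \cite{AM} gives conditions for a
symmetric power $S^m\QQ$ to be a summand of $F$. Finally, for each $k\leq n-2$,
E.~Arrondo and A.~Tocino characterized the sums of twists of
$\OO,\QQ,\ldots,S^k\QQ$ by the vanishing of an explicit list of modules
$H^j_*(F\otimes S^i\QQ)$ (Theorem 4.13 of \cite{AT}; we number the results of
\cite{AM} and \cite{AT} as in their arXiv versions).

In this paper we reprove that theorem in full, including the case $k=0$, without
using any result of those papers. We keep the following idea of \cite{AM} and
\cite{AT}: a class in $H^{n-1}(F\otimes S^{n-m-1}\QQ(-n))$ and a Serre dual class
should come from maps $f\colon S^m\QQ\to F$ and $g\colon F\to S^m\QQ$. In \cite{AT}
these maps are obtained from spliced Eagon--Northcott complexes. The central step,
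$gf\neq0$, is then proved by identifying the Serre pairing with composition, through
further diagram chases that rely on Bott's algorithm. A double induction finishes
the proof, and its initial case is a separate theorem.

Three observations shorten this. First, the identification of the two pairings is
unnecessary: the lifting maps are natural in $F$, and this alone gives $gf\neq0$.
Second, on the point-line incidence variety the four families of vanishings used for
$S^m\QQ$ become a single condition of Castelnuovo--Mumford type, imposed on $F$ and
on $F\dual$. Hence the only exact sequences needed are the exterior powers of the
Euler sequence of $\Pe^n$. Third, for an indecomposable $F$ the right exponent $m$
can be read off at once, so that both inductions disappear and $m=0$ needs no theorem
of its own.

Section 2 contains the preliminaries on the incidence variety. In section 3 we
construct the connecting map and use it to split off a summand, and in section 4 we
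deduce the theorem. The last section compares the proof with the earlier ones and
records the origin of its tools.

\section{Preliminaries}

\subsection{Notation and definitions}

The ground field $\K$ is algebraically closed of characteristic zero. We fix
$n\geq2$ and write $\Pe^n$ for the space of one-dimensional quotients of a vector
space $V$ of dimension $n+1$. The Grassmannian $\G=\G(1,n)$ has dimension $2n-2$ and
carries the rank two quotient $\QQ$ of $V\otimes\OO$. We have
$\OO(1)=\bigwedge^2\QQ$ and $\omega_\G=\OO(-n-1)$. As $\QQ$ has rank two,
\begin{equation}\label{rank2}
(S^i\QQ)\dual\simeq S^i\QQ(-i),\qquad
S^a\QQ\otimes S^b\QQ\simeq\bigoplus_{r=0}^{\min(a,b)}S^{a+b-2r}\QQ(r),
\end{equation}
the second isomorphism being the Clebsch--Gordan formula. We put
$H^j_*(F)=\bigoplus_{l\in\Z}H^j(F(l))$.

\begin{defn}
Let $\Sigma$ be a set of pairs of nonnegative integers. A vector bundle $F$ on $\G$
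\textit{satisfies} $\Sigma$ if $H^j_*(F\otimes S^i\QQ)=0$ for every $(i,j)\in\Sigma$.
The \textit{mirror image} of $\Sigma$ is $\Sigma'=\{(i,2n-2-j):(i,j)\in\Sigma\}$.
\end{defn}

This property passes to twists, direct sums and direct summands. By Serre duality
and \eqref{rank2}, $F$ satisfies $\Sigma'$ if and only if $F\dual$ satisfies $\Sigma$.

\subsection{The incidence variety}

Let $X=\{(\Lambda,x)\in\G\times\Pe^n: x\in\Lambda\}$, with projections
$p\colon X\to\G$ and $q\colon X\to\Pe^n$, and let $L=q^*\OO_{\Pe^n}(1)$. Then $p$ is
the $\Pe^1$-bundle $\Pe(\QQ)$ and $L$ is its tautological line bundle. Thus the only
nonzero direct images of the powers of $L$ are $p_*L^t=S^t\QQ$ for $t\geq0$ and
$R^1p_*L^t=(S^{-t-2}\QQ)\dual(-1)$ for $t\leq-2$ (see Exercise III.8.4 of
\cite{Har}). The projection formula and \eqref{rank2} give isomorphisms, natural in
the vector bundle $F$,
\begin{equation}\label{push}
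H^j(X,p^*F\otimes L^t)\simeq
\begin{cases}
H^j(F\otimes S^t\QQ)&\text{if }t\geq0,\\
0&\text{if }t=-1,\\
H^{j-1}(F\otimes S^{-t-2}\QQ(t+1))&\text{if }t\leq-2.
\end{cases}
\end{equation}

\subsection{Cohomology of the symmetric powers}

The next facts are well known consequences of Bott's theorem. We derive them instead
from \eqref{push} and Mumford's regularity lemma (Lecture 14 of \cite{Mum}):
\textit{if a coherent sheaf $\NN$ on $\Pe^n$ has $H^j(\NN(-j))=0$ for $1\leq j\leq n$,
then $H^j(\NN(i))=0$ for all $j>0$ and $i\geq-j$.}

\begin{lem}\label{coh}
Let $i\geq0$. Then:
\begin{description}
\item[(i)] $H^j(S^i\QQ(l))=0$ if $l<0$ and $j<n-1$, and also if $l>-n$ and $j>0$.
\item[(ii)] If $0<j<2n-2$ and $H^j_*(S^i\QQ)\neq0$, then $j=n-1$ and $i\geq n-1$.
\item[(iii)] $\Hom(S^i\QQ,S^i\QQ)=\K$.
\end{description}
\end{lem}

\begin{proof}
(i) The group in question is $H^j(X,p^*\OO(l)\otimes L^i)$. The map $q$ is a
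$\Pe^{n-1}$-bundle, and $p^*\OO(l)$ has degree $l$ on its fibers. So
$R^aq_*p^*\OO(l)=0$ unless $a=0$ and $l\geq0$, or $a=n-1$ and $l\leq-n$. This proves
both claims when $l<0$. For $l\geq0$ we use induction on $l$. The sheaf
$\NN=q_*p^*\OO(l)$ has $H^j(\NN(t))=H^j(X,p^*\OO(l)\otimes L^t)$ for all $j$ and $t$.
By \eqref{push} we get $H^1(\NN(-1))=0$, and
\[
H^j(\NN(-j))=H^{j-1}(S^{j-2}\QQ(l-j+1))=0\qquad\text{for }2\leq j\leq n,
\]
because $-n<l-j+1<l$. Mumford's lemma yields $H^j(\NN(i))=0$ for $j>0$.

(ii) The space $H^j(S^i\QQ(l))$ is dual to $H^{2n-2-j}(S^i\QQ(l'))$, where
$l+l'=-i-n-1$. Part (i) excludes $0<j<n-1$, and hence also $n-1<j<2n-2$. For $j=n-1$
it forces $l,l'\leq-n$, so that $i\geq n-1$.

(iii) By \eqref{rank2} we have
$(S^i\QQ)\dual\otimes S^i\QQ\simeq\bigoplus_{r=0}^iS^{2r}\QQ(-r)$. By (i), only the
summand $\OO$ has sections.
\end{proof}

\section{Splitting criterion}

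In this section we fix $m\in\{0,\ldots,n-2\}$ and write
\[
E=S^m\QQ,\qquad T(F)=H^{n-1}(F\otimes S^{n-m-1}\QQ(-n)),
\]
so that $T$ is a covariant functor of the vector bundle $F$. We use the sets
\begin{align*}
\Gamma_m&=\{(m-j,j):1\leq j\leq m\}\cup\{(j-m-2,j-1):m+2\leq j\leq n\},\\
B_0&=\{(i,i):1\leq i\leq n-2\}.
\end{align*}
By \eqref{push}, $F$ satisfies $\Gamma_m$ exactly when
\begin{equation}\label{diag}
H^j(X,p^*F(l)\otimes L^{m-j})=0\qquad\text{for }1\leq j\leq n\text{ and all }l\in\Z.
\end{equation}

\begin{lem}\label{map}
There is a linear map $\alpha_F\colon\Hom(E,F)\to T(F)$, natural in $F$, such that:
\begin{description}
\item[(i)] $\alpha_F$ is surjective if $F$ satisfies $\Gamma_m$.
\item[(ii)] $\alpha_F$ is injective if $m=0$, $F$ satisfies $B_0$ and $H^0(F(-1))=0$.
\end{description}
\end{lem}

\begin{proof}
The exterior powers of the Euler sequence of $\Pe^n$ are
\[
0\longrightarrow\Omega^j\longrightarrow{\textstyle\bigwedge^j}V\otimes\OO_{\Pe^n}(-j)
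\longrightarrow\Omega^{j-1}\longrightarrow0\qquad(1\leq j\leq n).
\]
Pull them back to $X$ and tensor with $M=p^*F(-m)\otimes L^m$. We obtain connecting
maps, natural in $F$,
\[
\partial_j\colon H^{j-1}(M\otimes q^*\Omega^{j-1})\longrightarrow
H^j(M\otimes q^*\Omega^j).
\]
Since $q^*\Omega^n\simeq L^{-n-1}$, the composition
$\alpha_F=\partial_n\cdots\partial_1$ goes from $H^0(M)$ to $H^n(M\otimes L^{-n-1})$.
By \eqref{rank2} and \eqref{push}, these spaces are $\Hom(E,F)$ and $T(F)$.

The map $\partial_j$ is surjective if $H^j(M\otimes L^{-j})=0$, so (i) follows from
\eqref{diag}. It is injective if $H^{j-1}(M\otimes L^{-j})=0$. When $m=0$, this group
is zero for $j=1$ and equals $H^{j-2}(F\otimes S^{j-2}\QQ(1-j))$ for $2\leq j\leq n$,
again by \eqref{push}. This gives (ii).
\end{proof}

\begin{prop}\label{split}
If $F$ satisfies $\Gamma'_m$ and $\alpha_F\neq0$, then $E$ is a direct summand of $F$.
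\end{prop}

\begin{proof}
By \eqref{rank2} we have $E\dual(m)\simeq E$ and
$(S^{n-m-1}\QQ(-n))\dual\otimes\omega_\G\simeq S^{n-m-1}\QQ(m-n)$. So transposition and
Serre duality give isomorphisms $\Hom(E,W\dual(m))\simeq\Hom(W,E)$ and
$T(W\dual(m))\simeq T(W)^*$, natural in the vector bundle $W$. They turn
$\alpha_{W\dual(m)}$ into a natural map
\[
\beta_W\colon\Hom(W,E)\longrightarrow T(W)^*.
\]
As $F\dual(m)$ satisfies $\Gamma_m$, Lemma \ref{map}(i) shows that $\beta_F$ is
surjective. Choose $f\colon E\to F$ with $\alpha_F(f)\neq0$, and then
$g\colon F\to E$ such that the linear form $\beta_F(g)$ is not zero at $\alpha_F(f)$.
Naturality with respect to $g$, first of $\beta$ and then of $\alpha$, gives
\begin{equation}\label{key}
0\neq\langle\beta_F(g),\alpha_F(f)\rangle
=\langle\beta_E(\id_E),T(g)\alpha_F(f)\rangle
=\langle\beta_E(\id_E),\alpha_E(gf)\rangle.
\end{equation}
Therefore $gf\neq0$. By Lemma \ref{coh}(iii), $gf$ is an automorphism of $E$, so $f$
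splits.
\end{proof}

\section{Main result}

\subsection{The hypotheses and their graphical representation}

We keep the names that the segments have in \cite{AT}. The segment $B_0$ was defined
above.

\begin{defn}
For $0\leq m\leq n-2$ let $P_m=(n-m-2,\,n-1)$ and
\begin{align*}
A_m&=\{(i,\,2n-3-m-i):0\leq i\leq n-m-3\},\\
B_m&=\{(i,\,m+1+i):0\leq i\leq n-m-3\}\qquad(\text{only for }m\geq1),\\
C_m&=\{(i,\,2n-2-m+i):0\leq i\leq m-1\},\\
D_m&=\{(i,\,m-i):0\leq i\leq m-1\}.
\end{align*}
\end{defn}

In particular $C_0=D_0=\emptyset$. Comparing the definitions (see Figure \ref{fig}),
we find
\begin{equation}\label{segments}
\Gamma_m=B_m\cup D_m\cup\{P_m\}\quad(m\geq1),\qquad
\Gamma'_m=A_m\cup C_m\cup\{P_m\}\quad(m\geq0).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.42cm]
\draw[->] (0,0)--(4,0) node[right]{$i$};
\draw[->] (0,0)--(0,10) node[above]{$j$};
\draw[dashed] (0,5) node[left]{$n-1$}--(4,5);
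\draw (1,1)--(0,2) (0,3)--(2,5)--(0,7) (0,8)--(1,9);
\foreach \u/\w in {1/1,0/2,0/3,1/4,2/5,1/6,0/7,0/8,1/9} \fill (\u,\w) circle (2pt);
\node[right] at (1,1) {$D_2$};
\node[right] at (1,3.4) {$B_2$};
\node[above right] at (2,5) {$P_2$};
\node[right] at (1,6.6) {$A_2$};
\node[right] at (1,9) {$C_2$};
\end{tikzpicture}
\caption{\small $\Gamma_2$ (lower half) and $\Gamma'_2$ (upper half) for $n=6$}
\label{fig}
\end{figure}

\subsection{The characterization}

\begin{thm}[Arrondo--Tocino]\label{main}
Let $0\leq k\leq n-2$. A vector bundle $F$ on $\G(1,n)$ decomposes as a direct sum of
bundles $S^a\QQ(l)$, with $0\leq a\leq k$ and $l\in\Z$, if and only if
\[
H^j_*(F\otimes S^i\QQ)=0\quad\text{for all}\quad
(i,j)\in\{P_k\}\cup\bigcup_{m=0}^k(A_m\cup B_m\cup C_m\cup D_m).
\]
\end{thm}

\begin{proof}
Every listed point has $0<j<2n-2$, and $P_k$ is the only one with $j=n-1$. By
\eqref{rank2}, $S^a\QQ\otimes S^i\QQ$ is a sum of twists of symmetric powers of order
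at most $a+i$. If $a\leq k$ and $(i,j)=P_k$, this order is at most $n-2$. Hence the
vanishings are necessary, by Lemma \ref{coh}(ii).

For the converse we may assume that $F$ is nonzero and indecomposable. Let $m$ be the
least element of $\{0,\ldots,k\}$ such that $F$ satisfies $\{P_m\}$, and use the
notation of section 3 for this $m$. By \eqref{segments}, every twist of $F$ satisfies
$\Gamma'_m$. We now twist $F$ so that $\alpha_F\neq0$.
\begin{itemize}
\item If $m>0$, then $F$ does not satisfy $\{P_{m-1}\}$, so we can arrange
$T(F)\neq0$. The map $\alpha_F$ is surjective by \eqref{segments} and
Lemma \ref{map}(i).
\item If $m=0$, we take the first twist with a nonzero section, so that
$H^0(F)\neq0$ and $H^0(F(-1))=0$. The map $\alpha_F$ is injective by
Lemma \ref{map}(ii).
\end{itemize}
By Proposition \ref{split}, $S^m\QQ$ is a direct summand of $F$. Thus
$F\simeq S^m\QQ$.
\end{proof}

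\section{Final remarks}

\subsection{Comparison with the earlier proofs}

We know of two earlier routes to Theorem \ref{main}: the proof in \cite{AT}, and the
variant that takes Theorems 2.6 and 3.2 of \cite{AM} as the initial case and the step
of the same induction. For $m\geq1$, Lemma \ref{map}(i) and Proposition \ref{split}
correspond to Theorem 3.2 of \cite{AM}, and to Lemmas 4.7 and 4.9 and
Proposition 4.11 of \cite{AT}. The injectivity in Lemma \ref{map}(ii) is also used in
the proof of Theorem 3.1 of \cite{AT}. The following steps are no longer needed.

\begin{itemize}
\item Both routes require that the two classes stay dual to each other while they are
lifted. In \cite{AT} this is checked by tensoring the complexes with two further
universal bundles and showing that the resulting connecting maps are isomorphisms.
The vanishings for this are Lemmas 2.13 and 2.14 there, quoted from Tocino's thesis.
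By contrast, \eqref{key} uses no information about $T(E)$, $\alpha_E$ or $\beta_E$, not
even that they are nonzero. The sufficiency half of Theorem \ref{main} uses nothing
about the cohomology of the universal bundles beyond $\Hom(E,E)=\K$.

\item The case $k=0$ is proved in \cite{AM} through a regularity theory on $\G(1,n)$,
and in \cite{AT} through an extension of length $2n-2$ and another comparison of
pairings. Here Proposition \ref{split} covers it along with all the other cases.

\item The inductions of \cite{AT}, on $k$ and on
$\sum_lh^{n-1}(F\otimes S^{n-k-1}\QQ(l))$, are replaced by the choice of $m$.

\item The second universal bundle, the Eagon--Northcott complexes and their splicing,
Schur functors and Bott's algorithm are not used in either half of the theorem.
\end{itemize}

\subsection{Origin of the tools}

Each of our tools is classical. The Eagon--Northcott complexes can be constructed as
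direct images of twisted Koszul complexes, by a method that goes back to G.~Kempf (see
\cite{Wey} and \cite{Gud}). This explains why Lemma \ref{map} produces exactly the
hypotheses of \cite{AT}; by staying on $X$ we never have to build those complexes. The
use of a $\Pe^1$-bundle to shift cohomological degrees, as in Lemma \ref{coh}, is the
mechanism of M.~Demazure's proof of Bott's theorem \cite{Dem}. Finally, \eqref{key} is
an instance of Yoneda's lemma: a natural map $\Hom(E,-)\to\Hom(-,E)^*$ is given by
composition followed by a linear form on $\Hom(E,E)$. This principle is familiar from
Serre functors and Auslander--Reiten theory (see \cite{RV}).

\end{document}
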